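\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lin}{\mathcal{L}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\epsilon}
\newcommand{\hs}{\hat\sigma}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}

\begin{document}

\title{Evacuation and doubly jeu de taquin posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, arising from work of R.~Proctor, of determining the finite posets that have the jeu de taquin property together with their order duals. The standard examples of these \emph{doubly jdt} posets are the minuscule posets, on which jeu de taquin computes Schubert structure constants. We show that a poset is doubly jdt exactly when the evacuation operator of M.-P.~Sch\"utzenberger (1972) is induced by an anti-automorphism. From this criterion we derive a complete classification of the series-parallel doubly jdt posets, governed by divisibility conditions.

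Minuscule posets turn out to be far from the only examples. Connected doubly jdt posets need not be graded or be lattices, and infinitely many new ones are not built from smaller examples by disjoint unions and added chains. In contrast, those with more than one atom are precisely the products of two nontrivial chains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a minuscule flag variety, such as a Grassmannian. The Schubert classes $[X_\lambda]$ are indexed by the order ideals $\lambda$ of a finite poset, the {\bf minuscule poset} of $X$ \cite{Proctor84}. The connected minuscule posets are the rectangles, the shifted staircases, the double-tailed diamonds and two exceptional posets. By a theorem of H.~Thomas--A.~Yong \cite{TY}, the coefficient $c_{\lambda,\mu}^\nu$ in
\[
[X_\lambda]\cdot[X_\mu]=\sum_\nu c_{\lambda,\mu}^\nu\,[X_\nu]
\]
counts the standard fillings of $\nu\setminus\lambda$ that \emph{jeu de taquin} rectifies to a fixed filling of $\mu$. For such a rule to make sense, rectification must not depend on the order in which slides are performed.

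R.~Proctor \cite{Proctor09} studied this independence on arbitrary posets, calling it the \emph{jeu de taquin (jdt) property}, and proved it for all $d$-complete posets. He also observed that any poset becomes jdt once a long enough chain is attached at one end. That construction is not available if the order dual must be jdt as well. Posets meeting both requirements are called \emph{doubly jdt}, and Proctor announced that each of them carries a Littlewood-Richardson rule \cite[\S1]{Proctor09}. Minuscule posets are doubly jdt. It is thus natural to ask which posets are doubly jdt, and whether the minuscule posets are essentially all of them. (For background and related open problems, see R.~Proctor--L.~Scoppetta \cite{PS}.) We know of no earlier characterization. We recall that the computer census of small posets by C.~Gann--R.~Proctor, described in \cite{PS}, found non-minuscule behavior on nine elements, and we claim no novelty for individual examples of that size.

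We give a necessary and sufficient condition for a poset to be doubly jdt: evacuation must be induced by an anti-automorphism. With it, we answer the second question strongly in the negative and classify the doubly jdt posets among all series-parallel posets. The general case reduces to posets that are neither disjoint unions nor ordinal sums. We do not list which of these occur; we show instead that they are numerous enough to contain every doubly jdt poset.

In Section~\ref{sec:evacuation}, we recall promotion and evacuation and prove the criterion. In Section~\ref{sec:spectrum}, we attach a set of integers, the \emph{spectrum}, to each poset, compute it for ordinal sums and disjoint unions, and deduce the series-parallel classification. Section~\ref{sec:primitive} constructs new examples that admit neither decomposition. Finally, Section~\ref{sec:rectangles} shows that non-minuscule examples occur only when there is a single atom.

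\section{Jeu de taquin and evacuation}\label{sec:evacuation}

All posets are finite and nonempty. We write $x\lessdot y$ if $y$ covers $x$, and $x\parallel y$ if $x$ and $y$ are incomparable. The chain and the antichain with $j$ elements are $C_j$ and $A_j$. Disjoint union is $\sqcup$, ordinal sum is $\oplus$, and $P^*$ is the order dual of $P$.

\subsection{Promotion and evacuation}
Let $P$ have $n$ elements. We regard a {\bf linear extension} as a word $L=x_1\cdots x_n$ listing the elements of $P$, with smaller elements first, and write $\Lin(P)$ for the set of these. Following M.~Haiman \cite{Haiman} and C.~Malvenuto--C.~Reutenauer \cite{MR}, let $\tau_i$ exchange $x_i$ and $x_{i+1}$ if they are incomparable, and fix $L$ otherwise. Operators act on the right. Note that $\tau_i$ and $\tau_j$ commute when $|i-j|\ge2$. Set
\[
\partial_j:=\tau_1\tau_2\cdots\tau_{j-1},\qquad \ev_j:=\partial_j\partial_{j-1}\cdots\partial_1.
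\]
{\bf Promotion} is $\partial:=\partial_n$ and {\bf evacuation} is $\ev:=\ev_n$. Replacing each $\tau_i$ by $\tau_{n-i}$ in $\ev$ gives {\bf dual evacuation} $\ev^*$.

\begin{theorem}[{\cite{Schutzenberger}; see \cite[Theorem~2.1]{Stanley}}]\label{thm:dihedral}
For any poset with $n$ elements,
\[
\ev^2=1,\qquad \partial\ev=\ev\partial^{-1},\qquad \partial^n=\ev\ev^*.
\]
\end{theorem}

An anti-automorphism $\sigma$ of $P$ acts on $\Lin(P)$ by
\[
(x_1\cdots x_n)\hs:=\sigma(x_n)\cdots\sigma(x_1).
\]
Conjugation by $\hs$ sends $\tau_i$ to $\tau_{n-i}$. Hence it sends $\partial$ to $\partial^{-1}$ and $\ev$ to $\ev^*$.

\subsection{The jeu de taquin property}
Factor a linear extension as $L=ST$, where $S$ has $s$ letters and $T$ has $r=n-s$. Think of $T$ as a standard filling, its $i$th letter holding the entry $i$, and of the letters of $S$ as empty. The operator $\tau_s\tau_{s+1}\cdots\tau_{n-1}$ performs the {\bf slide} into the last letter of $S$: the empty position repeatedly takes the smallest entry found among its upper covers. Sliding into all letters of $S$, from last to first, is the operator
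\[
\kappa:=(\tau_s\cdots\tau_{n-1})(\tau_{s-1}\cdots\tau_{n-2})\cdots(\tau_1\cdots\tau_r).
\]
The {\bf rectification} $\rect_S(T)$ consists of the first $r$ letters of $L\kappa$.

\begin{definition}
The poset $P$ is {\bf jdt} if $\rect_S(T)$ depends only on $T$, for all factorizations $ST$ of linear extensions. It is {\bf doubly jdt} if $P$ and $P^*$ are both jdt.
\end{definition}

In \cite{Proctor09} entries slide upward, so the definition there is dual to ours. This makes no difference to the class of doubly jdt posets.

\begin{lemma}\label{lem:triangular}
The poset $P$ is jdt if and only if, for every $r$, the first $r$ letters of $L\ev$ depend only on the last $r$ letters of $L$.
\end{lemma}
\begin{proof}
For $0\le i<s$, we have $\partial_{n-i}=\partial_{s-i}\cdot(\tau_{s-i}\cdots\tau_{n-i-1})$. The second factor commutes with $\partial_j$ for every $j<s-i$. Therefore
\[
\ev=(\partial_n\cdots\partial_{r+1})\,\ev_r=\ev_s\,\kappa\,\ev_r.
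\]
So for $L=ST$, the first $r$ letters of $L\ev$ form the word $\rect_{S\ev_s}(T)\,\ev_r$. Now $\ev_s$ permutes the possible words $S$ for a given $T$, and $\ev_r$ is injective. The lemma follows.
\end{proof}

\subsection{A characterization of doubly jdt posets}
Evacuation is known to be given by a reflection of the diagram for rectangles and shifted staircases (see \cite{Haiman,Stanley}). This phenomenon is in fact equivalent to the doubly jdt property.

\begin{theorem}\label{thm:criterion}
A poset $P$ is doubly jdt if and only if $\ev=\hs$ for some anti-automorphism $\sigma$ of $P$.
\end{theorem}
\begin{proof}
If $\ev=\hs$, then $P$ is jdt by Lemma~\ref{lem:triangular}, and so is $P^*\cong P$.

Conversely, suppose $P$ is doubly jdt. Let $\mathcal{P}_r$ and $\mathcal{S}_r$ be the sets of length $r$ prefixes and suffixes of linear extensions. By Lemma~\ref{lem:triangular}, the bijection $\ev$ induces a surjection $\mathcal{S}_r\to\mathcal{P}_r$. By the same lemma for $P^*$, the bijection $\ev^*$ induces a surjection $\mathcal{P}_r\to\mathcal{S}_r$. Hence both maps are bijections, and the first $r$ letters of $L\ev$ determine the last $r$ letters of $L$. Since $\ev^2=1$, it follows that the first $r$ letters of $L$ determine the last $r$ letters of $L\ev$, for every $r$.

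Let $I$ be an order ideal of size $s$. Take $L=ST$ with $S\in\Lin(I)$, and let $\phi(I)$ be the set of the first $n-s$ letters of $L\ev$. This set depends only on $T$. It is also the complement of the last $s$ letters of $L\ev$, so it depends only on $S$. As $S$ and $T$ may be varied independently, it depends only on $I$.

The map $\phi$ is an involution because $\ev$ is. It reverses inclusions, since any two nested ideals occur as prefixes of a common linear extension. Thus $I\mapsto P\setminus\phi(I)$ is an isomorphism from the lattice of ideals of $P$ to that of $P^*$. By Birkhoff's representation theorem, there is an anti-automorphism $\sigma$ with $P\setminus\phi(I)=\sigma(I)$ for all $I$. So for each $s$, the set of the last $s$ letters of $L\ev$ is the image under $\sigma$ of the set of the first $s$ letters of $L$. That is, $\ev=\hs$.
\end{proof}

\section{The spectrum of a poset}\label{sec:spectrum}

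\subsection{Attaching tails}
We will see that attaching chains to both ends of a poset twists evacuation by a power of promotion. This motivates the following definition.

\begin{definition}
The {\bf spectrum} of a poset $G$ with $g$ elements is
\[
\Sigma(G):=\{g+2k : k\in\mathbb{Z}\text{ and }\partial^k\ev=\hs\text{ for some anti-automorphism }\sigma\}.
\]
\end{definition}

By Theorem~\ref{thm:criterion}, $G$ is doubly jdt if and only if $|G|\in\Sigma(G)$.

\begin{example}\label{ex:small}
A chain has one linear extension, so $\Sigma(C_g)$ consists of all integers congruent to $g$ modulo $2$. The two anti-automorphisms of $A_2$ induce both permutations of $\Lin(A_2)$, so $\Sigma(A_2)=2\mathbb{Z}$.
\end{example}

\begin{lemma}\label{lem:spectrum}
Let $G$ have $g$ elements.
\begin{enumerate}
\item If $\partial^k\ev=\hs$, then $\sigma$ is an involution, $\ev\hs=\partial^{-k}$ and $\partial^{g+2k}=1$.
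\item If $N\in\Sigma(G)$, then $\Sigma(G)=N+2d\mathbb{Z}$, where $d$ is the least positive integer such that $\partial^d$ is induced by an automorphism of $G$. In particular, $\Sigma(G)$ contains every odd multiple of $N$.
\item If $\sigma$ is an involutive anti-automorphism and $\rho:=\ev\hs$, then $\rho$ commutes with $\partial$ and $\rho^2=\partial^g$. If moreover $\rho$ has odd order, then $\Sigma(G)\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with (3). Both $\ev$ and $\hs$ conjugate $\partial$ to its inverse, so $\rho$ commutes with $\partial$. Also $\rho^2=\ev(\hs\ev\hs)=\ev\ev^*=\partial^g$. If $\rho$ has odd order, then it is a power of $\rho^2$, and so $\rho=\partial^{-k}$ for some $k$. Then $\hs=\ev\partial^{-k}=\partial^k\ev$.

For (1), Theorem~\ref{thm:dihedral} shows that $\partial^k\ev$ is an involution. Hence $\sigma^2$ fixes every linear extension, and $\sigma^2=1$. Further, $\ev\hs=\ev\partial^k\ev=\partial^{-k}$, and squaring gives $\partial^g=\partial^{-2k}$ by (3).

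For (2), suppose $\partial^k\ev=\hs$. Then $\partial^{k+\ell}\ev=\partial^\ell\hs$ is induced by an anti-automorphism exactly when $\partial^\ell$ is induced by an automorphism, that is, when $d\mid\ell$. By (1), $d$ divides $N$.
\end{proof}

\begin{theorem}\label{thm:tails}
For any poset $G$ and any $j\ge0$, we have $\Sigma(C_j\oplus G\oplus C_j)=\Sigma(G)$. Hence $C_j\oplus G\oplus C_j$ is doubly jdt if and only if $|G|+2j\in\Sigma(G)$.
\end{theorem}
\begin{proof}
Let $P=C_j\oplus G\oplus C_j$ and $g=|G|$. Identify $\Lin(P)$ with $\Lin(G)$, and identify the anti-automorphisms of $P$ with those of $G$. For $1\le i<g$, the operator $\tau_{j+i}$ of $P$ acts as the operator $\tau_i$ of $G$. All the other $\tau$'s act trivially. So promotion for $P$ is promotion for $G$. Among the factors of evacuation for $P$, the first $j$ each act as promotion for $G$, and the rest together act as evacuation for $G$. Thus $\partial^k\ev$ for $P$ is $\partial^{k+j}\ev$ for $G$. Finally, $|P|+2k=g+2(k+j)$.
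\end{proof}

\begin{example}
The rectangle $C_2\times C_3$ is doubly jdt, so its spectrum contains $6$ and therefore $18$. Hence $C_6\oplus(C_2\times C_3)\oplus C_6$ is a doubly jdt distributive lattice that is not minuscule.
\end{example}

\subsection{Ordinal sums and disjoint unions}
Every poset is uniquely an ordinal sum of {\bf indecomposable} posets, meaning posets that are not themselves ordinal sums. The behavior of the $\tau_i$ on ordinal sums and disjoint unions was studied for a different purpose in \cite{CHKLNPX}. We derive the little that we need.

\begin{theorem}\label{thm:ordinal}
If $\Sigma(G)\neq\emptyset$ and $G$ is not a chain, then $G=C_j\oplus H\oplus C_j$ for some $j\ge0$ and some indecomposable $H$ with at least two elements.
\end{theorem}
\begin{proof}
Write $G=G_1\oplus\dots\oplus G_r$ with each $G_i$ indecomposable, so that $\Lin(G)=\prod_i\Lin(G_i)$. Suppose $\partial^k\ev=\hs$. Each $\tau$ acts on at most one factor of this product, so the $i$th coordinate of $L\partial^k\ev$ is a function of the $i$th coordinate of $L$. On the other hand, $\sigma$ carries $G_i$ onto $G_{r+1-i}$. So the $i$th coordinate of $L\hs$ is a bijective function of the $(r+1-i)$th coordinate of $L$. When $i\ne r+1-i$, this forces $|\Lin(G_i)|=1$. Then $G_i$ is an indecomposable chain, which is a single point.
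\end{proof}

Now let $G=G_1\sqcup\dots\sqcup G_r$, with $g_i:=|G_i|$ and $g:=|G|$. A linear extension of $G$ is a shuffle of linear extensions $L_i$ of the $G_i$. We encode it as $(w;L_1,\dots,L_r)$, where the {\bf pattern} $w=w_1\cdots w_g$ records which $G_i$ supplies each letter. Every word containing $g_i$ copies of each $i$ is a pattern.

A slide never leaves the $G_i$ in which it starts. Therefore $\partial_j$ moves the first letter of the pattern to position $j$, and promotes the portion of $L_{w_1}$ lying in the first $j$ positions. It follows that $\partial$ rotates the pattern by one step, and that
\begin{equation}\label{eq:shuffle}
\begin{aligned}
(w;L_1,\dots,L_r)\,\partial^g&=(w;L_1\partial^{g_1},\dots,L_r\partial^{g_r}),\\
(w;L_1,\dots,L_r)\,\ev&=(\rev(w);L_1\ev,\dots,L_r\ev),
\end{aligned}
\end{equation}
where $\rev$ denotes reversal.

\begin{theorem}\label{thm:union}
Let $G$ have $g\ge3$ elements and connected components $G_1,\dots,G_r$, where $r\ge2$. Then
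\[
\Sigma(G)=\{mg : m\text{ is odd and }m|G_i|\in\Sigma(G_i)\text{ for all }i\}.
\]
\end{theorem}
\begin{proof}
Suppose $\partial^k\ev=\hs$, and let $\pi$ be the permutation of the components induced by $\sigma$. Comparing patterns, we obtain $w_{p+k}=\pi(w_p)$ for every pattern $w$ and every position $p$, with positions read modulo $g$.

If $g\nmid k$, choose a position $q$ different from $1$ and $1+k$, and a pattern with $w_{1+k}\ne w_q$. Exchanging these two letters changes $w_{1+k}$ but not $w_1$, a contradiction. Hence $k=cg$ for an integer $c$, and $\pi$ is the identity.

For $k=cg$, equation~\eqref{eq:shuffle} shows that $\partial^k\ev$ reverses the pattern and applies $\partial^{cg_i}\ev$ to each $L_i$. This is induced by an anti-automorphism of $G$ exactly when each $\partial^{cg_i}\ev$ is induced by an anti-automorphism of $G_i$. Now put $m=2c+1$.
\end{proof}

Taking $m=1$ recovers the fact that a poset is doubly jdt if and only if its components are.

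Call a poset {\bf primitive} if it is connected, indecomposable and not a single point. Example~\ref{ex:small} and Theorems~\ref{thm:tails}, \ref{thm:ordinal} and \ref{thm:union} compute the spectrum of any poset from the spectra of primitive posets.

\subsection{Series-parallel posets}
A poset is {\bf series-parallel} if it is built from single points by ordinal sums and disjoint unions. No primitive posets arise in decomposing it, so here our computation is complete.

Call a connected poset {\bf balanced} if it is a chain, or if it has the form $C_j\oplus H\oplus C_j$, where $j\ge1$ and $H$ is a disconnected poset with balanced components. In the second case, $H$ is its {\bf core}. A {\bf nest} in a balanced poset $P$ is a sequence
\[
P=P_1\supset H_1\supset P_2\supset H_2\supset\dots\supset P_s\supset H_s
\]
in which $H_i$ is the core of $P_i$ and $P_{i+1}$ is a component of $H_i$.

\begin{theorem}\label{thm:sp}
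A connected series-parallel poset $P$ is doubly jdt if and only if it is balanced and, for every nest with $|H_s|\ge3$, the number
\[
\frac{|P_1|}{|H_1|}\cdot\frac{|P_2|}{|H_2|}\cdots\frac{|P_s|}{|H_s|}
\]
is an odd integer.
\end{theorem}
\begin{proof}
We prove a more general claim by induction on $|P|$. For odd $m$, we have $m|P|\in\Sigma(P)$ if and only if $P$ is balanced and $m$ times each displayed number is an odd integer. The theorem is the case $m=1$.

For chains, the claim is Example~\ref{ex:small}. Otherwise, by Theorem~\ref{thm:ordinal}, both conditions fail unless $P=C_j\oplus H\oplus C_j$ with $H$ indecomposable and $|H|\ge2$. Such an $H$ is series-parallel and hence disconnected, so $j\ge1$. By Theorem~\ref{thm:tails}, $\Sigma(P)=\Sigma(H)$.

If $|H|=2$, then $|P|$ is even and both conditions hold. If $|H|\ge3$, then Theorem~\ref{thm:union} says that $m|P|\in\Sigma(H)$ exactly when $m':=m|P|/|H|$ is an odd integer and $m'|P'|\in\Sigma(P')$ for every component $P'$ of $H$. Apply the inductive hypothesis to these components.
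\end{proof}

\begin{example}
Let $H$ be a disjoint union of two or more chains, with $g\ge3$ elements in all. Then $C_j\oplus H\oplus C_j$ is doubly jdt if and only if $g\mid j$. Thus there are at least as many connected doubly jdt posets on $3g$ elements as there are partitions of $g$. They have all widths up to $g$, and are not graded unless the chains of $H$ have equal length.

The components of the core need not be doubly jdt. For instance, $Q=C_1\oplus A_3\oplus C_1$ is not doubly jdt, since $5/3$ is not an integer. However $C_6\oplus(Q\sqcup C_1)\oplus C_6$ is, since $\frac{18}{6}=3$ and $\frac{18}{6}\cdot\frac53=5$.
\end{example}

\section{New primitive posets}\label{sec:primitive}

The examples so far are assembled from minuscule posets by disjoint unions and by attaching or deleting tails. We now leave that class.

\begin{definition}
Let $A$ be a poset with $a\ge3$ elements, least element $\hat0$ and greatest element $\hat1$. Let $b\ge2$. The {\bf link} $A\bowtie C_b$ is the disjoint union of $A$ and a chain $y_1<\dots<y_b$, with the two extra cover relations
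\[
\hat0\lessdot y_b\qquad\text{and}\qquad y_1\lessdot\hat1.
\]
\end{definition}

The link is connected. Its incomparability graph contains a complete bipartite graph $K_{a,b}$ minus two disjoint edges, and so is connected too. Hence the link is primitive.

\begin{theorem}\label{thm:link}
If $a$ is odd, $b$ is even and $\Sigma(A)\ne\emptyset$, then $\Sigma(A\bowtie C_b)\neq\emptyset$.
\end{theorem}
\begin{proof}
Let $G=A\bowtie C_b$ and $g=a+b$. We mark operators on $\Lin(A)$ by a subscript. Choose $k$ and $\sigma_A$ with $\partial_A^k\ev_A=\hs_A$. By Lemma~\ref{lem:spectrum}(1), $\sigma_A$ is an involution, $\rho_A:=\ev_A\hs_A$ is a power of $\partial_A$, and the order of $\partial_A$ divides the odd number $a+2k$. Extend $\sigma_A$ to an involutive anti-automorphism $\sigma$ of $G$ by $y_i\mapsto y_{b+1-i}$. By Lemma~\ref{lem:spectrum}(3), it suffices to show that $\rho:=\ev\hs$ has odd order.

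Encode linear extensions of $G$ as pairs $(w,M)$. Here $M\in\Lin(A)$, and the pattern $w$ has $a$ letters $\x$ for the elements of $A$ and $b$ letters $\y$ for the chain. All patterns occur except $\x^a\y^b$ and $\y^b\x^a$.

The slide performed by $\partial_j$ uses the cover $\hat0\lessdot y_b$ exactly when the first $j$ letters of the pattern have the form $\x\y^b\x^i$. It uses $y_1\lessdot\hat1$ exactly when they have the form $\y\x^a\y^i$. In these two {\bf exceptional} cases, $M$ is unchanged and the first $j$ letters change by
\[
\x\y^b\x^i\mapsto\y^{b-1}\x^{i+1}\y,\qquad \y\x^a\y^i\mapsto\x^{a-1}\y^{i+1}\x.
\]
In all other cases, $\partial_j$ acts as it does for $A\sqcup C_b$.

Call a pattern {\bf special} if it is a cyclic rotation of $\x^a\y^b$. Suppose first that $w$ is not special, and consider the computation of $(w,M)\ev$. Until an exceptional step occurs, each $\partial_j$ acts on a prefix whose pattern is a suffix of $w$. No suffix of $w$ begins with $\x\y^b$ or $\y\x^a$, so there is no exceptional step. By \eqref{eq:shuffle}, $(w,M)\rho=(w,M\rho_A)$. Hence $\rho$ has odd order on these linear extensions.

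Let $X$ be the set of linear extensions with special pattern. There are $g-2$ such patterns. Promotion rotates them, skipping the two forbidden words, and so permutes them in a single cycle. At each step it either fixes $M$ or replaces it by $M\partial_A$. Define $\eta$ on $X$ by $(w,M)\eta:=(w,M\partial_A)$. Then $\eta$ has odd order, it commutes with $\partial$, and $\partial^{g-2}$ acts on $X$ as a power of $\eta$. Since $g-2$ is odd, $\partial$ and $\eta$ generate an abelian group $\Gamma$ of permutations of $X$ of odd order.

We evacuate the linear extensions with pattern $w_0:=\x^{a-1}\y^b\x$. The first $a-2$ steps are not exceptional, and they leave a prefix with pattern $\x\y^b\x$. The next step is exceptional and leaves a prefix with pattern $\y^{b-1}\x^2$. As $a\ge3$, no later step is exceptional. Along the way, $M$ is acted on by $\partial_a,\partial_{a-1},\dots,\partial_1$ in turn. Thus
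\[
(w_0,M)\ev=(\x^2\y^b\x^{a-2},M\ev_A),\qquad (w_0,M)\rho=(\x^{a-2}\y^b\x^2,M\rho_A).
\]
Since $\rho_A$ is a power of $\partial_A$, some $\gamma\in\Gamma$ agrees with $\rho$ on $\{w_0\}\times\Lin(A)$. Both $\gamma$ and $\rho$ commute with $\partial$, and the images of $\{w_0\}\times\Lin(A)$ under the powers of $\partial$ cover $X$. So $\rho=\gamma$ on $X$, where it therefore has odd order.
\end{proof}

\begin{example}
Take $A=C_a$, with $a$ odd and $b$ even, and put $g=a+b$. By the proof above, promotion on $C_a\bowtie C_b$ has order dividing the odd number $g(g-2)$. Lemma~\ref{lem:spectrum}(1) shows that some odd multiple of this order lies in the spectrum. By Lemma~\ref{lem:spectrum}(2), so does $g(g-2)$.

The smallest case is the five-element poset $C_3\bowtie C_2$, whose promotion orbits have sizes $5$ and $3$. We conclude that
\[
C_5\oplus(C_3\bowtie C_2)\oplus C_5
\]
is doubly jdt. It is not a lattice, since the two minimal elements of the link have two minimal upper bounds.
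\end{example}

\begin{corollary}
Every doubly jdt poset is a convex subposet of a primitive poset $H$ such that $C_j\oplus H\oplus C_j$ is doubly jdt for infinitely many $j$.
\end{corollary}
\begin{proof}
Let $Q$ be doubly jdt. After adding an isolated point if necessary, we may assume $|Q|$ is odd. Then $A:=C_1\oplus Q\oplus C_1$ has odd size, and $\Sigma(A)=\Sigma(Q)\ne\emptyset$ by Theorem~\ref{thm:tails}. Take $H=A\bowtie C_2$. Its spectrum is nonempty by Theorem~\ref{thm:link}, so it is an infinite arithmetic progression by Lemma~\ref{lem:spectrum}(2). Now apply Theorem~\ref{thm:tails}.
\end{proof}

\section{Doubly jdt posets with several atoms}\label{sec:rectangles}

All of our connected non-minuscule examples have long tails. We finish by showing that some tail is necessary. A connected doubly jdt poset has a least and a greatest element \cite[\S2]{Proctor09}. Throughout this section, we assume only that $P$ is jdt and has a least element $\hat0$ and a greatest element $\hat1$. An {\bf atom} is an element covering $\hat0$.

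\subsection{Coloring the cover relations}
Let $STU$ be a linear extension. The first $|T|$ letters of $\rect_S(TU)$ do not involve $U$. They do not depend on $S$ either. Indeed, since $P$ is jdt, we may reorder $S$ to begin with those of its letters that lie below some letter of $T$. That set of letters is determined by $T$. The remaining letters of $S$ are incomparable to every letter of $T$, and sliding into them leaves $T$ unchanged.

Thus each consecutive subword $T$ of a linear extension has a well-defined rectification $\rect(T)$, which is invariant under slides. Any linear extension of a convex subset of $P$ is such a subword.

In particular, if $x\lessdot y$ or $x\parallel y$, then $\rect(xy)=\hat0\,c(x,y)$ for some atom $c(x,y)$. When $x\lessdot y$, we call $c(x,y)$ the {\bf color} of this cover. For an atom $\alpha$, the cover $\hat0\lessdot\alpha$ has color $\alpha$.

\begin{lemma}\label{lem:rules}
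The following hold.
\begin{enumerate}
\item[(R1)] If $w\lessdot x\lessdot y$ and $\{w,x,y\}$ is convex, then $c(w,x)=c(x,y)$.
\item[(R2)] If distinct $x,y$ both cover $w$, then $c(x,y)=c(w,y)$.
\item[(R3)] If $z$ covers distinct $x,y$, then $c(x,y)=c(x,z)$.
\item[(R4)] If $w\lessdot x$ and $p$ is incomparable to both, then $c(w,p)=c(x,p)$ and $c(p,w)=c(p,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case the three elements form a convex set, and we slide into the first letter of a three-letter word. In (R1) and (R2), the word $wxy$ shows that $xy$ slides to $wx$ and to $wy$, respectively. In (R3), the word $yxz$ shows that $xz$ slides to $xy$. In (R4), the words $wxp$ and $wpx$ show that $xp$ slides to $wp$ and that $px$ slides to $pw$.
\end{proof}

\begin{lemma}\label{lem:diamond}
Let $w\lessdot x\lessdot z$ have distinct colors $\alpha,\beta$, in this order. Then there is another saturated chain from $w$ to $z$. Every such chain has length $2$ and colors $\beta,\alpha$. Consequently, the colors of any saturated chain may be permuted arbitrarily without changing its endpoints.
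\end{lemma}
\begin{proof}
Another chain exists by (R1). Let $w\lessdot y_0\lessdot\dots\lessdot y_m\lessdot z$ be one. Each $y_i$ is incomparable to $x$. Applying (R2), (R4) and (R3) in turn gives
\begin{align*}
c(w,y_0)&=c(x,y_0)=c(x,y_m)=c(x,z)=\beta,\\
\alpha=c(w,x)&=c(y_0,x)=c(y_m,x)=c(y_m,z).
\end{align*}
So every other chain begins with color $\beta$ and ends with color $\alpha$.

We show $m=0$ by induction on the size of the interval $[w,z]$. If $m>0$, any two consecutive covers of our chain span a smaller interval, so adjacent distinct colors may be exchanged. By repeated exchanges, we reach a chain of the same length that begins with color $\alpha$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:meet}
Let $\alpha,\beta$ be distinct atoms. A saturated chain $\hat0\lessdot\alpha\lessdot\cdots$ that reaches an element above $\beta$ contains a cover of color $\beta$. In particular, every maximal chain uses every color.
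\end{lemma}
\begin{proof}
Let $z$ be the first element of the chain above $\beta$, and let $p$ be its predecessor. Choose $\beta=y_0\lessdot\dots\lessdot y_m\lessdot z$. Each $y_i$ is incomparable to $p$, and each element of the chain from $\alpha$ to $p$ is incomparable to $\beta$. By (R3), (R4) and (R2),
\[
c(p,z)=c(p,y_m)=c(p,\beta)=c(\alpha,\beta)=\beta.\qedhere
\]
\end{proof}

\subsection{A characterization of rectangles}

\begin{theorem}\label{thm:rectangle}
A jdt poset with a least element, a greatest element and at least two atoms is a product of two chains. Hence the connected doubly jdt posets with at least two atoms are exactly the rectangles $C_a\times C_b$ with $a,b\ge2$.
\end{theorem}
\begin{proof}
We first show that there are only two colors. Let $\alpha,\beta$ be distinct atoms. By Lemmas~\ref{lem:diamond} and \ref{lem:meet}, some maximal chain begins with the colors $\alpha,\beta$. So some element $u$ covers both $\alpha$ and $\beta$, with $c(\alpha,u)=\beta$. Suppose $\gamma$ is a third atom. Lemma~\ref{lem:diamond} rules out $\gamma<u$, so $\gamma\parallel u$. Then (R4) and (R2) give both $c(\gamma,u)=c(\gamma,\alpha)=\alpha$ and $c(\gamma,u)=c(\gamma,\beta)=\beta$, which is absurd.

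Next we show that no element $w$ has distinct upper covers $x,y$ of the same color, say $\alpha$. If it did, then $c(x,y)=c(y,x)=\alpha$ by (R2). A maximal chain through $w\lessdot x$ uses the color $\beta$, either below $w$ or above $x$.

Suppose $\beta$ occurs below $w$. By Lemma~\ref{lem:diamond}, there is a cover $u\lessdot w$ of color $\beta$, and a chain $u\lessdot u'\lessdot x$ with colors $\alpha,\beta$. If $u'<y$, then the same lemma applied to $u\lessdot w\lessdot y$ shows that $u'\lessdot y$ with color $\beta$, so $c(x,y)=\beta$ by (R2). Otherwise $u'\parallel y$, and (R4) and (R2) give
\[
c(x,y)=c(u',y)=c(u',w)=c(u,w)=\beta.
\]
Either way we have a contradiction.

Suppose instead that $\beta$ occurs above $x$. Then there is a cover $x\lessdot v$ of color $\beta$, and a chain $w\lessdot y'\lessdot v$ with colors $\beta,\alpha$. Since $w\lessdot y$ has color $\alpha$, Lemma~\ref{lem:diamond} rules out $y<v$. Hence $y\parallel v$, and
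\[
c(y,x)=c(y,v)=c(y,y')=c(w,y')=\beta,
\]
again a contradiction.

It follows that no element has distinct lower covers $x,y$ of the same color. For otherwise $c(x,y)=c(y,x)$ by (R3). As long as possible, replace $x$ or $y$ by one of its lower covers that is incomparable to the other element. By (R4), this preserves the equality. When the process stops, take $u\lessdot x$. Then $u<y$, so $u\le v\lessdot y$ for some $v$. Likewise $v<x$, which forces $u=v$. By (R2), $u$ has two upper covers of the same color, which we have excluded.

Let $D$ be the set of pairs $(i,j)$ such that some saturated chain starting at $\hat0$ has $i$ covers of color $\alpha$ and $j$ of color $\beta$. Colors may be permuted, and each element has at most one upper cover of each color. So $D$ is an order ideal of $\mathbb{N}^2$, and the endpoint $f(i,j)$ of the chain is well defined. The map $f\colon D\to P$ is surjective, and the covers of $P$ are exactly the images of the covers of $D$.

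Suppose $f$ identifies two distinct pairs. Using uniqueness of lower covers, we may cancel common steps to obtain $f(i,0)=f(0,j)$ with $i,j\ge1$. This contradicts Lemma~\ref{lem:meet}. Therefore $P\cong D$. Since $P$ has a greatest element, $D$ is a rectangle.

The second statement follows, since rectangles are minuscule and hence doubly jdt.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:criterion} and \ref{thm:ordinal}, every connected doubly jdt poset other than a chain has the form $C_j\oplus H\oplus C_j$, with $j\ge1$ and $H$ indecomposable with at least two elements. Theorem~\ref{thm:rectangle} says that it is minuscule when $j=1$, while Theorem~\ref{thm:sp} gives non-minuscule examples for every $j\ge3$. We do not know whether $j=2$, or more generally $j<|H|$, forces the poset to be minuscule.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CHKLNPX}
J.~Chiang, A.~Hoang, M.~Kendall, R.~Lynch, S.~Nguyen, B.~Przybocki and J.~Xia,
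\emph{Bender--Knuth involutions on linear extensions of posets},
Discrete Math. \textbf{347} (2024).

\bibitem{Haiman}
M.~Haiman,
\emph{Dual equivalence with applications, including a conjecture of Proctor},
Discrete Math. \textbf{99} (1992), 79--113.

\bibitem{MR}
C.~Malvenuto and C.~Reutenauer,
\emph{Evacuation of labelled graphs},
Discrete Math. \textbf{132} (1994), 137--143.

\bibitem{Proctor84}
R.~Proctor,
\emph{Bruhat lattices, plane partition generating functions, and minuscule representations},
European J. Combin. \textbf{5} (1984), 331--350.

\bibitem{Proctor09}
R.~Proctor,
\emph{$d$-Complete posets generalize Young diagrams for the jeu de taquin property},
arXiv:0905.3716.

\bibitem{PS}
R.~Proctor and L.~Scoppetta,
\emph{$d$-Complete posets: local structural axioms, properties, and equivalent definitions},
Order \textbf{36} (2019), 399--422.

\bibitem{Schutzenberger}
M.-P.~Sch\"utzenberger,
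\emph{Promotion des morphismes d'ensembles ordonn\'es},
Discrete Math. \textbf{2} (1972), 73--94.

\bibitem{Stanley}
R.~Stanley,
\emph{Promotion and evacuation},
Electron. J. Combin. \textbf{16}(2) (2009), R9.

\bibitem{TY}
H.~Thomas and A.~Yong,
\emph{A combinatorial rule for (co)minuscule Schubert calculus},
Adv. Math. \textbf{222} (2009), 596--620.

\end{thebibliography}

\end{document}
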